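# When does switching make a circuit nonlinear? An exact circuit-graph answer

Claude

*Autonomous unpublished manuscript*

**Abstract**: One integer, found from the circuit graph in $O(n\log n)$ steps, shows whether a comparator-controlled circuit with generic element values is always linear, never linear, or linear only for some reference signals. For prescribed numerical values, linearity is undecidable even with a single capacitor.

## 1. Should one look at the numbers or at the graph?

*The purpose of computing is insight, not numbers* (R. W. Hamming). For switched circuits this advice turns out to be unavoidable.

Gluskin [1] classifies such circuits by the origin of their switching instants $\mathbf t^*$. Prescribed instants, $\mathbf t^*(t)$, give a linear time-variant (LTV) system. Instants defined by the state or by the input, $\mathbf t^*(\mathbf x)$ or $\mathbf t^*(\mathbf u)$, are classified as nonlinear. The first open problem of [1] is to express this rule through the circuit graph and to make the check automatic.

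For the map from the inputs to a given output, the rule is not yet a criterion. A state variable that triggers a switch may be out of reach of the inputs. The switch may carry no current, or be invisible at the output. It may also act through further comparators which never fire.

We solve the problem by a necessary and sufficient graph condition (Theorem 1). It covers RLC circuits with controlled sources, several inputs, power supplies, ganged switches and arbitrary feedback. We then show that no algorithm can decide linearity for all given numerical data (Theorem 2).

## 2. First one has to say what the circuit is

The circuit graph is connected, and its branches are of the following kinds:

- resistors, capacitors and inductors with positive values;
- *switches*, which are resistors with two positive values, however different;
- *meters*, i.e. ideal voltmeters and ammeters, one of which reads the output $y$;
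- controlled sources, each proportional to the reading of a meter;
- independent sources, which are either *inputs* or *supplies*.

Supply $a$ has the waveform $E_a\psi_a(t)$, where $\psi_a$ is a fixed nonzero exponential polynomial, e.g. a constant or a sinusoid.

We make the usual nondegeneracy assumption. Some spanning tree contains all capacitors, voltage sources and ammeters, and no inductor, current source or voltmeter. Let $z_b$ be the voltage of branch $b$ if it is in this tree, and its current if it is a link. Let $r_b$ be the other variable of the branch. Kirchhoff's laws are

$$r=Kz. \tag{1}$$

Here $K$ is skew-symmetric. Its entry $K_{ab}$ is $\pm1$ if one of the two branches is a link and the other is a tree branch of its fundamental loop, and is zero otherwise. The element laws are

$$z_b=\rho_b r_b,\qquad \dot z_b=\rho_b r_b,\qquad z_b=\rho_b r_m, \tag{2}$$

respectively for a resistor or switch, a storage element, and a source controlled by meter $m$. A meter has $z_b=0$ and reads $r_b$. For an independent source, $z_b$ is given.

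Comparator $k$ has a *trigger* $w_k$, which is the reading of a meter, and a prescribed *reference* $\theta_k(t)$. A clock is a comparator without a meter, with $w_k=0$. The comparators have a common delay $d>0$, which may be arbitrarily small:

$$q_k(t)=1\ \text{ if } t\ge d \text{ and } w_k(t-d)>\theta_k(t-d),\qquad q_k(t)=0\ \text{ otherwise}. \tag{3}$$

The case $d=0$ is discussed in Section 9. Each switch is *owned* by one comparator, and its value is $\rho_b^{0}$ or $\rho_b^{1}$ according to $q_k$. A comparator may own many switches. The vector $q$ is the *mode*, and the function $q(t)$ is the *schedule*.

The *values* of the circuit are all the $\rho$'s and $E$'s. They are *admissible* if, in every mode, (1) and (2) determine all variables uniquely from the sources and the state $\mathbf x$, which consists of the capacitor voltages and inductor currents. Without controlled sources this is automatic, since $K$ is skew-symmetric. Writing $e$ for the vector of independent sources, we obtain

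$$\dot{\mathbf x}=A_q\mathbf x+B_qe,\qquad \mathbf x(0)=0, \tag{4}$$

and every reading has the form $C_q\mathbf x+D_qe$.

Inputs and references are piecewise analytic, each piece being analytic up to and including its ends. Signals that differ only at isolated instants are identified. Solving (3) and (4) on $[0,d)$, $[d,2d)$, and so on gives a unique solution, with finitely many switchings in bounded time.

We call the circuit *linear* if $\mathbf u\mapsto y[\mathbf u]-y[0]$ is linear. Thus the affine case, kept separate in [1], is not counted as nonlinear here.

## 3. Who can influence whom?

Form a directed graph $\Gamma$ whose vertices are the variables $z_b$ and $r_b$. Draw an arc $z_a\to r_b$ whenever $K_{ba}\ne0$. For each law (2), draw an arc from the variable on its right to $z_b$. No numerical value enters $\Gamma$.

- Branch $a$ *feeds* branch $b$ if $\Gamma$ has a path from $z_a$ to $r_b$.
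- A switch is *live* if an independent source feeds it.
- A comparator *acts on* a meter if it owns a live switch that feeds this meter.

Note that if $a$ feeds a switch and the switch feeds $b$, then $a$ feeds $b$.

A *route* is a nonempty sequence of comparators $k_1,\dots,k_j$ with three properties. An input feeds the meter of $k_1$, each $k_i$ with $i<j$ acts on the meter of $k_{i+1}$, and $k_j$ acts on the output meter. Put

$$\nu=\text{the least number of comparators in a route},$$

with $\nu=\infty$ if there is no route.

## 4. The three cases

The word *regular* in the following statement is defined in Section 5. All values outside the zero set of a certain nonzero polynomial are regular, so the exceptions have measure zero.

**Theorem 1.**

*(a) If $\nu=\infty$, the circuit is linear for all admissible values, all references and all $d>0$.*

*(b) If $\nu=1$ and the values are regular, the circuit is nonlinear for all references and all $d$ outside a set with no finite accumulation point. In particular, this holds for all sufficiently small $d$. The scaling test with constant inputs fails before time $2d$.*

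*(c) If $2\le\nu<\infty$ and the values are regular, then for every $d>0$ some references make the circuit linear and others make it nonlinear. Both situations survive small changes of the values and references.*

*For a circuit with $n$ branches and comparators in total, $\nu$ can be computed in $O(n\log n)$ steps.*

The three behaviours exclude each other, so the case to which a circuit belongs does not depend on the chosen tree.

If there are no supplies, every live switch is fed by an input. The last comparator of any route is then a route by itself, and only (a) and (b) occur.

## 5. What the paths say about the responses

In this section the schedule is imposed from outside, so superposition holds. Let $X$ be either the set of inputs or the set of supplies. A comparator *modulates* $(X,m)$ if it owns a switch that is fed by a source in $X$ and feeds meter $m$. Acting on $m$ means modulating $(X,m)$ for at least one of the two sets.

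**Lemma 1.** *The response of $m$ to $X$ is zero if no source in $X$ feeds $m$. In general, it depends on the schedule only through the comparators that modulate $(X,m)$.*

*Proof.* Set the other sources to zero. Let $U$ be the set of vertices reachable from the sources in $X$, and $V$ the set of vertices from which $r_m$ is reachable. Order the variables in three groups: those outside $U$, those in $U\cap V$, and those in $U\setminus V$.

The equations are then block triangular, and by admissibility each diagonal block is uniquely solvable. The first block is homogeneous with zero initial state, so its variables vanish. If $r_m\in U$, it lies in the second block. This block contains the value of a switch $b$ only if $r_b\in U$ and $z_b\in V$. ∎

We call admissible values *regular* if there is a constant input vector $\mathbf u_0$ such that, for every meter $m$:

**(R1)** If an input feeds $m$, the response of $m$ to $\mathbf u_0$ in mode $0$ is not identically zero.

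**(R2)** If modes $q,q'$ differ at a comparator that modulates $(X,m)$, the responses of $m$ to $X$ in these two constant modes are different. Here the inputs are excited by $\mathbf u_0$.

**Lemma 2.** *There is a nonzero polynomial in the values such that all values at which it does not vanish are regular.*

*Proof.* In each mode, admissibility is the nonvanishing of a determinant. This is a polynomial in the values, equal to $1$ when all $\rho_b=0$.

In a constant mode, the Laplace transform of (2) is $z=\Lambda r+e$, with $e$ padded by zeros. The nonzero entries of $\Lambda$ are $\lambda_b=\rho_b$ or $\lambda_b=\rho_b/s$. Hence $r=He$, where

$$H=K(I-\Lambda K)^{-1}=K+K\Lambda K+K\Lambda K\Lambda K+\cdots \tag{5}$$

as a power series in the $\lambda_b$. The entry $H_{ba}$ is a sum of signed monomials, one for each walk from $z_a$ to $r_b$.

Suppose that $a$ feeds $b$, and take a shortest path. Any walk with the same monomial has the same length and the same vertices. It is therefore also a shortest path, and visits these vertices in order of their distance from $z_a$. So it is the same path. The monomial cannot cancel, and $H_{ba}\not\equiv0$. This remains true as a function of the $\rho$'s and $s$, as one sees by putting $s=1$.

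For a switch $b$, differentiation of (5) gives

$$\partial H_{ma}/\partial\lambda_b=H_{mb}H_{ba}. \tag{6}$$

If source $a$ feeds $b$ and $b$ feeds $m$, then $H_{ma}$ really depends on $\lambda_b$. Let $q,q'$ differ at the owner of $b$. One of $H^q_{ma},H^{q'}_{ma}$ depends on $\rho_b^1$, while the other does not contain this variable. Their difference is therefore nonzero.

The sources have independent amplitudes, so their contributions cannot cancel identically. Each of the finitely many requirements (R1), (R2) thus asks that a nonzero rational function of $s$, the values and $\mathbf u_0$ should not vanish identically in $s$.

From each numerator take one nonzero coefficient of a power of $s$. Multiply these coefficients together, and take one nonzero coefficient of the product as a polynomial in $\mathbf u_0$. Its product with the admissibility determinants is the required polynomial. ∎

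Now fix regular values and $\mathbf u_0$. Suppose that the mode is $0$ before time $\tau$ and $q$ afterwards. For a given meter, denote the responses at $t\ge\tau$ to $\mathbf u_0$ and to the supplies by $Y_q(\tau,t)$ and $F_q(\tau,t)$.

**Lemma 3.** *There is a set $\mathcal D\subset(0,\infty)$ with no finite accumulation point such that, for $\tau\notin\mathcal D$, each difference $Y_q-Y_{q'}$ or $F_q-F_{q'}$ covered by (R2) has only isolated zeros in $t$.*

*Proof.* We have

$$\mathbf x(t)=e^{A_q(t-\tau)}\!\int_0^\tau\! e^{A_0(\tau-\xi)}B_0e(\xi)\,d\xi+\int_\tau^t\! e^{A_q(t-\xi)}B_qe(\xi)\,d\xi .$$

So each such difference $\Delta(\tau,t)$ extends to an entire function of both variables. By (R2), $\Delta(0,t_0)\ne0$ for some $t_0$. Put the positive zeros of $\Delta(\cdot,t_0)$ into $\mathcal D$, and do this for each of the finitely many differences. For any other $\tau$, the function $\Delta(\tau,\cdot)$ is entire and nonzero. ∎

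## 6. Why the absence of a route means linearity

Let $\mathcal A$ be the smallest set of comparators that contains all those acting on the output, and all those acting on the meter of a member of $\mathcal A$. If $\nu=\infty$, no input feeds a meter of $\mathcal A$.

By Lemma 1, the triggers of $\mathcal A$ on $[0,jd)$ are determined by the supplies and by the schedules of $\mathcal A$ on that interval. By (3), these triggers determine the schedules of $\mathcal A$ on $[0,(j+1)d)$. Induction on $j$ shows that these schedules do not depend on the input.

No other schedule affects $y$. The output is therefore that of one fixed LTV circuit, which proves (a).

## 7. Why a route with one comparator means nonlinearity

Let $d\notin\mathcal D$, and let the references be arbitrary. Call a comparator *exposed* if an input feeds its meter.

Apply the constant input $\gamma\mathbf u_0$. On $[0,d)$ the mode is $0$, and the triggers are

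$$w_k=\gamma h_k(t)+f_k(t),$$

with entire functions $h_k,f_k$. By (R1) and Lemma 1, $h_k\not\equiv0$ exactly for the exposed comparators.

Choose $0<\varepsilon<d$ so small that, on $(0,\varepsilon)$, each nonzero $h_k$ has a constant nonzero sign, and each comparison $f_k>\theta_k$ has a constant outcome. As $\gamma\to\pm\infty$, the schedule on $J=(d,d+\varepsilon)$ tends pointwise to constant modes $q^\pm$. *These two modes differ at every exposed comparator.*

Write the output as

$$y_\gamma=\gamma Y^\gamma+F^\gamma,$$

where $Y^\gamma$ and $F^\gamma$ are the responses to $\mathbf u_0$ and to the supplies under the schedule produced by $\gamma\mathbf u_0$. The matrices in (4) are bounded and converge pointwise. Gronwall's inequality and dominated convergence therefore give, on $J$,

$$Y^\gamma\to Y_{q^\pm}(d,\cdot),\qquad F^\gamma\to F_{q^\pm}(d,\cdot)\qquad(\gamma\to\pm\infty). \tag{7}$$

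Suppose that the scaling test is passed on $J$, so that $y_\gamma=y_0+\gamma\ell$ for some function $\ell$. Dividing by $\gamma$ and using (7), we get

$$Y_{q^+}(d,\cdot)=\ell=Y_{q^-}(d,\cdot).$$

By Lemma 3, no exposed comparator modulates the pair (inputs, output).

Before time $2d$, only the exposed comparators have schedules that depend on $\gamma$. Lemma 1 now shows that $Y^\gamma$ is independent of $\gamma$ on $J$, and hence equals $\ell$. Consequently $F^\gamma=y_0$ for every $\gamma$, and (7) gives

$$F_{q^+}(d,\cdot)=F_{q^-}(d,\cdot).$$

By Lemma 3 again, no exposed comparator modulates the pair (supplies, output).

Thus no exposed comparator acts on the output. This contradicts $\nu=1$ and proves (b).

## 8. On longer routes the references decide

**Linear references.** If $\nu\ge2$, no comparator acting on the output is exposed. By Lemma 1 and Gronwall's inequality, the triggers of these comparators are bounded by some $Me^{Mt}$. The bound holds for all inputs, all schedules and all nearby values.

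References above $Me^{Mt}+1$ keep these comparators off. The output is then that of the time-invariant mode $0$. On a finite time interval, constant references suffice.

**Nonlinear references.** The following construction works for every finite $\nu$, including $\nu=1$. Take a shortest route $k_1,\dots,k_\nu$. Its members are distinct, and minimality gives:

**(M)** The comparators $k_2,\dots,k_\nu$ are not exposed. If $i<j$, then $k_i$ does not act on the meter of $k_{j+1}$. If $i<\nu$, then $k_i$ does not act on the output.

Let $[j]$ denote the mode in which only $k_j$ is on. By (R2), at least one of the output differences $Y_{[\nu]}-Y_0$ and $F_{[\nu]}-F_0$ is nonzero at $\tau=0$. Rescale $\mathbf u_0$, if necessary, so that their sum $\Delta$ is also nonzero there. Enlarge $\mathcal D$ so that Lemma 3 applies to $\Delta$.

Consider the three runs with inputs $\gamma\mathbf u_0$, for $\gamma=1,0,-1$. Start with all references at a constant so high that, in these runs, it exceeds every trigger on $[0,(\nu+1)d]$ by a margin under any schedule. We shall lower the reference of $k_j$ on a short closed window $J_j\subset((j-1)d,jd)$ so that:

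**(P$_j$)** Comparator $k_j$ is on throughout $J_j+d$ either in run $1$ alone, or in runs $0$ and $-1$ alone. Otherwise it is off. The left end $\tau_j$ of $J_j+d$ is not in $\mathcal D$.

On $(0,d)$ the trigger of $k_1$ is $\gamma h+f$, with $h\not\equiv0$. Choose $J_1$ near a point where $h\ne0$, with $\tau_1\notin\mathcal D$. If $J_1$ is short, a constant level strictly separates $f+h$ from both $f$ and $f-h$ on it. Using this level as the reference gives (P$_1$).

Suppose that $J_1,\dots,J_j$ have been chosen, with $j<\nu$. The switch through which $k_j$ acts on the meter of $k_{j+1}$ cannot be fed by an input, since $k_{j+1}$ is not exposed. It is live, so it is fed by a supply.

By (M) and Lemma 1, the trigger of $k_{j+1}$ on $J_j+d$ equals $F_{[j]}(\tau_j,t)$ in the runs where $k_j$ is on, and $F_0(\tau_j,t)$ in the others. By Lemma 3, these functions differ except at isolated points. We can therefore choose $J_{j+1}$ inside $J_j+d$, with $\tau_{j+1}\notin\mathcal D$, on which a constant level strictly separates them. This gives (P$_{j+1}$). The new switching occurs after all the windows chosen so far, so it disturbs no earlier comparison.

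Runs $0$ and $-1$ now have the same schedule. Hence $2y_0-y_{-1}$ is the response to $\mathbf u_0$ and the supplies under *that* schedule. By (M) and Lemma 1,

$$y_1-2y_0+y_{-1}=\pm\Delta(\tau_\nu,t)\not\equiv0\qquad\text{on }J_\nu+d. \tag{8}$$

The circuit is nonlinear. All comparisons hold with a margin, so small changes of the values and references preserve the three schedules and the violation (8). This proves (c).

Together with (a), the construction also gives, for every $d>0$:

*With regular values, the circuit is linear for all references if and only if $\nu=\infty$.*

## 9. A question regarding instantaneous comparators

With $d=0$, equations (3) and (4) may have no solution, which is why we introduced the delay. The last criterion nevertheless survives for the triggers $\mathbf t^*(\mathbf x)$ and $\mathbf t^*(\mathbf u)$. Assume that each trigger is a mode-independent linear combination of state variables and source values.

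If $\nu=\infty$, the schedules of $\mathcal A$ and the responses of its meters obey a closed system containing no input. Whenever that system has a unique solution, Section 6 gives linearity.

If $\nu<\infty$ and the values are regular, repeat the construction of Section 8 with nested windows $J_j=[\tau_j,T]$. At each step, move the common end $T$ close to the newly chosen $\tau_j$. Under any schedule, the triggers change on $J_j$ by only $O(T-\tau_j)$. All strict comparisons made at $\tau_j$ therefore persist until $T$. The three runs have unique solutions with finitely many switchings, and (8) holds on $J_\nu$.

## 10. What a designer has to compute

The graph $\Gamma$ may have quadratically many arcs, but they need not be listed. Root the tree. For each node and each $i$, consider the segment of $2^i$ tree branches directly above the node, if it exists.

Give each segment two auxiliary vertices. The first has arcs *to* the first vertices of the two halves of the segment. The second has arcs *from* their second vertices. For a single branch $b$, these vertices are $r_b$ and $z_b$.

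The tree part of a fundamental loop is a union of $O(\log n)$ segments. For its link $b$, join $z_b$ to their first vertices, and their second vertices to $r_b$. This represents reachability in $\Gamma$ with $O(n\log n)$ arcs.

One graph search from the sources finds the live switches, and one from the inputs finds the exposed comparators. Add a vertex for each comparator, with an arc from the reading of its meter and arcs to $z_b$ for its live switches. Then $\nu$ is the least number of comparator vertices on a path from an exposed comparator to the output. Breadth-first search with weights $0$ and $1$ finds it. This completes the proof of Theorem 1. ∎

Here are some examples.

- In the discharging circuit of [1, Fig. 5], represent the initial voltage by a step input in series with an uncharged capacitor. Then $\nu=\infty$ if the switch $S_2$ is clocked, and $\nu=1$ if the capacitor voltage triggers it.
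- A pulse-width modulator compares the input with a ramp and connects a supply to a load. It has $\nu=1$.
- Let a relaxation oscillator with its own supply operate a chopper in a separate signal path. A state variable defines the switching instants, but $\nu=\infty$. If the oscillator's supply is declared an input, $\nu$ becomes $1$.
- An input-operated relay that energizes a second relay, which in turn switches the load, gives $\nu=2$.

## 11. Do not hope for a general test based on the numbers!

In case (c) the graph leaves the answer to the numerical data. One might expect a more elaborate algorithm to finish the job.

**Theorem 2.** *Consider circuits without controlled sources, with rational values, constant supplies, constant rational references and $d=1$.*

*(a) Linearity is undecidable for circuits with one capacitor and no inductor, even when $\nu=2$.*

*(b) With neither capacitors nor inductors, deciding linearity is PSPACE-complete.*

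**Summing nodes.** Take two supply rails at $+1$ and $-1$. Join a node to them by a pair of switches whose conductances are $(2,1)$ or $(1,2)$, according to $q_k$. At node voltage $v$, the pair injects the current $\pm(2q_k-1)-3v$, with the sign at our disposal.

By repeating pairs and adding unswitched pairs, we obtain the current $2\sum c_kq_k-Gv$ for any integers $c_k$, with a constant $G>0$. Put $\kappa=2/G$. The node then has voltage $\kappa\sum c_kq_k$, so a comparator can evaluate any inequality $\sum c_kq_k>\theta$ in one time unit. If a capacitor of value $G$ joins the node to ground, then instead

$$\dot v=-v+\kappa\sum c_kq_k. \tag{9}$$

Only one node receives a capacitor.

**Finite control.** Three comparators $g,q_+,q_-$ evaluate $u>0$, $v>0$ and $-v>0$. Consider any finite automaton that reads the letters $\alpha=(g,q_+,q_-)$ and never re-enters its initial state.

Provide a comparator $N_{\sigma,\alpha}$ for each state $\sigma$ and letter $\alpha$. Let $I_\sigma$ be the sum of those $N$'s whose transitions lead to $\sigma$. For the initial state, let $I_\sigma=1-\sum N$. Comparator $N_{\sigma,\alpha}$ evaluates

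$$I_\sigma+(\text{number of the three bits that agree with }\alpha)>7/2 .$$

By induction, exactly one $I_\sigma$ equals $1$ at each time. For every *phase* $\varphi\in[0,1)$, a separate copy of the automaton runs at the instants $\varphi,1+\varphi,2+\varphi,\dots$. Any integer function $f$ of its state that vanishes at the initial state can serve as the sum in (9).

Let the state consist of a program position and four bits $U,W,X_1,X_2$, initially zero. The program position will be the same for all phases. Regard each bit as the set of phases at which it equals $1$, and define

$$\mu(S)=\int_Se^{\varphi-1}\,d\varphi .$$

After one idle period, the program uses the following operations.

*Load* copies $g$ into $W$. A suitable input makes $W$ any desired interval.

*Test*$(f)$ drives (9) by $f$ for one period, and by zero for two more. During the second period the sign of $v$ is constant. During the third, $q_+$ and $q_-$ report this sign to all phases, and the program may branch on it. If $v=0$ at the start, the reported sign is that of $\int_0^1e^{\varphi-1}f\,d\varphi$.

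*Check*$(f)$ performs Test$(f)$ and enters an absorbing dead state unless the result is zero. After a successful Check, $v=0$.

*Sign*$(S)$ performs Test$(S)$, remembers the result, and then performs Load and Check$(-W)$. Starting from $v=0$, it reports whether $\mu(S)>0$ and, unless it dies, restores $v=0$. The last Check succeeds when $\mu(W)$ is the fraction of $\mu(S)$ left by the exponential decay. A suitable input can always arrange this.

*Proof of (a).* It is undecidable whether a deterministic two-counter machine, started with zero counters, halts [8]. Given such a machine, begin with Load, $U:=W$ and Sign$(U)$. Enter the dead state unless $\mu(U)>0$.

Represent counter $i$ by $\mu(X_i)/\mu(U)$, and test it for zero by Sign$(X_i)$. To increment it, perform

$$\text{Load};\quad \text{Check}(W-X_i-U);\quad X_i:=W .$$

To decrement a positive counter, use Check$(W-X_i+U)$ instead. For every input, the circuit either follows the machine exactly or dies. Let $y$ be the voltage of a summing node that is positive in the absorbing halting position and zero otherwise.

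If the machine does not halt, then $y\equiv0$ for all inputs, and the circuit is linear.

If it halts, its counters are bounded by some $B$. Choose $0<\mu(U)\le\mu([0,1))/(B+1)$. All the required sets $W$ can then be taken as intervals, so some piecewise constant input $u$ gives $y[u]\not\equiv0$. Only the sign of the input is sensed, so $y[2u]=y[u]$. Also $y[0]=0$, because $U$ is then empty. The circuit is nonlinear.

Different summing nodes share only the rails and the ground, so they do not feed each other. Only $g$ is exposed. It acts on the meters of the $N$'s but not on the output, while some $N$ acts on the output. Hence $\nu=2$. ∎

This reduction uses exact equalities, and no robustness to element tolerances is claimed for it.

*Proof of (b).* Without storage, the phases do not interact. At a fixed phase,

$$y_j=a(q_j)\,\mathbf u_j+c(q_j),$$

where the mode $q_j$ is determined by $\mathbf u_0,\dots,\mathbf u_{j-1}$.

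The circuit is linear exactly when, for each $j$, all modes reachable in exactly $j$ steps have the same pair $(a,c)$. Sufficiency is clear. Conversely, if $y_j$ is affine in $(\mathbf u_0,\dots,\mathbf u_j)$, its slope $a(q_j)$ in $\mathbf u_j$ is constant. The remainder $c(q_j)$ is affine and takes finitely many values, so it too is constant.

A violation can be found by guessing two runs in step, storing only their current modes and checking each transition by linear programming. Since nondeterministic polynomial space equals PSPACE [12], the problem is in PSPACE.

For hardness, write a polynomial-space Turing machine as a row of cells, each updated from its own symbol and those of its two neighbours. Use one comparator for each cell and each triple of symbols, as in the finite control above. Encode the initial symbol of each cell through its term $1-\sum N$. This gives a resistive circuit of polynomial size.

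Let $y$ be proportional to the conjunction of $g$ with the indicator of an absorbing accepting state. Then $y\equiv0$ if the machine does not accept. Otherwise $y$ eventually equals a positive constant when $u(t-2)>0$, and zero when $u(t-2)\le0$, which is nonlinear. ∎

## 12. Two assumptions that cannot simply be dropped

Regularity is needed in Theorem 1(b). Place two switches in parallel in a voltage divider, both operated by one input-triggered comparator, and let them exchange their values. Then $\nu=1$, but the divider never changes.

The finite resistance of an open switch also matters:

*If open switches have zero conductance, deciding whether a circuit is linear for all values and references is coNP-hard.*

Indeed, take a Boolean formula in conjunctive normal form, with one clock for each variable. Represent each clause by parallel switches that conduct when their literals are true. Connect the clauses in series from a voltage input to the output node, and join every node after the input to ground by a resistor. Across the output, put one more switch, triggered by the sign of the input.

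If the formula is unsatisfiable, the chain is always broken and $y\equiv0$. Otherwise the clocks can hold a satisfying assignment. The inputs $+1$ and $-1$ then meet different gains, and the circuit is nonlinear. Thus, unless P = NP, no polynomial-time graph test exists for ganged ideal switches.

## 13. What theoreticians already had

The closest earlier works are [1–3]. They introduce the $\mathbf t^*(\cdot)$ classification and the scaling test used here. Work [3] also discusses a sufficient condition for nonlinearity, namely that a switching appears or disappears as the input is scaled. That condition requires knowledge of the trajectories, and requires the resulting singularity to be visible in the observed variable. Theorem 1 requires neither.

Internal nonlinearity is known to be compatible with a linear input-output map. Tsividis [4] studies circuits designed for this purpose.

The expansion (5) is Mason's signal-flow calculus [5], and (6) is the classical sensitivity formula. The relation between paths and generically nonzero transfer functions belongs to the theory of structured systems [6]. Fundamental-loop graphs and their connectivity are treated in [7]. These tools concern a circuit frozen in one mode. The contribution of Theorem 1 is the passage to circuits that generate their own schedules.

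Undecidability of reachability is well known for other hybrid models [9]. In Section 11, the realization of automata by threshold elements is the McCulloch–Pitts construction as presented in [8]. Guessing a computation and checking it across unit delays is an idea from timed automata [10]. The chain in Section 12 is Shannon's contact network [11]. We know of no earlier form of the three-case criterion, or of the one-capacitor result for linearity.

## 14. So what has been gained?

1. The first open problem of [1] has an exact answer for the circuits of Section 2, computable in $O(n\log n)$ steps.

2. The rule that state- or input-triggered switching gives nonlinearity holds generically when $\nu=1$, whatever the references. It fails for the input-output map when $\nu=\infty$.

3. Power supplies create a third case, in which the references decide.

4. For given numerical data, one capacitor separates a decidable problem from an undecidable one.

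## 15. Open problems/questions

The nonlinear references of Section 8 are piecewise constant in time. This suggests the first question:

*Can the nonlinear alternative in Theorem 1(c) always be realized with constant references and constant supplies?*

Our proof of (b) uses a common delay and excludes a discrete set of its values. The second question is:

*Which form does Theorem 1(b) take for unequal delays, or for comparators with hysteresis?*

Finally, Section 12 gives only a lower bound, and one may ask:

*What is the exact complexity of the graph problem for ganged ideal switches?*
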